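\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\calf}{{\mathcal F}}

\title{Realising fusion systems using reduced words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Leary and Stancu that any fusion
system on a $p$-group $S$ is realised by a virtually free group whose
finite subgroups can all be conjugated into $S$. The only prerequisites
are standard facts about free groups.
\end{abstract}

\section{Introduction}

Throughout, $p$ is a prime and all $p$-groups are finite. A group $G$
containing a $p$-group $S$ determines a category $\calf_S(G)$, which
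records the maps between subgroups of $S$ that are induced by conjugation
in $G$. A \emph{fusion system} on $S$ is an abstract category of this
kind. Leary and Stancu~\cite{ls} proved that each fusion system on $S$ is
$\calf_S(G)$ for an iterated HNN extension $G$ of $S$, that the finite
subgroups of this $G$ can be conjugated into $S$, and that $G$ is
virtually free.

Their proof rests on the theory of graphs of groups. They glue together
classifying spaces, build the universal cover of the result, extract a tree
on which $G$ acts, and study fixed points in that tree. A permutation action
of $G$ on the set $S$ is brought in at the end, to produce a free subgroup
of finite index.

We reverse this order. The permutation action suggests an explicit free
subgroup $W$, and a direct check of the defining relations shows that each
element of $G$ is uniquely a product $ws$ with $w\in W$ and $s\in S$. This
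gives both the embedding of $S$ and the virtual freeness of $G$. The
assertions about finite subgroups and about fusion then each come down to
looking at the first letter of a reduced word in $W$. We need neither
Bass--Serre theory nor Britton's lemma. We assume only that elements of a
free group have unique reduced words and, in the last sentence of the
proof, that subgroups of free groups are free (the Nielsen--Schreier
theorem). Both facts can be found in~\cite[Chapter~I]{lyndonschupp}.

The factorization $G=WS$ is not new. Lawson and Wallis obtain such
factorizations of HNN extensions from the theory of Rees monoids
\cite[Section~5]{lw}, and for one stable letter Ate\c{s}
\cite[Proposition~2.1]{ates} gives the same free generators as ours, with
left and right interchanged. What we contribute is the observation that the
whole realisation theorem follows quickly from this factorization, which
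we prove from scratch. The sources of the other ideas are given in
Remarks~\ref{waerden} and~\ref{tree}.

There are several other approaches to realisation. Robinson~\cite{rob} uses
amalgams to realise a class of fusion systems that includes the saturated
ones, and Libman and Seeliger~\cite{libsee} study both his groups and those
of~\cite{ls} by means of graphs of groups. Lemoine and Molinier~\cite{lm}
analyse conjugation one letter at a time, as we do, but their words are in
a pregroup and they rely on Stallings' theorem about its universal group.
Park~\cite{park} uses bisets to realise any fusion system inside a finite
group. There $S$ need not be a Sylow subgroup, so his result does not
contain the theorem considered here.

\section{Definitions and results}

We write $c_g(u)=u^g=g^{-1}ug$. A \emph{fusion system} $\calf$ on a
$p$-group $S$ is a category with the subgroups of $S$ as objects and certain
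injective homomorphisms as morphisms, composed in the usual way, such that:
\begin{enumerate}
\item $c_s:P\to Q$ belongs to $\calf$ whenever $s\in S$ and $P^s\leq Q$;
\item for each morphism $f:P\to Q$ of $\calf$, the induced isomorphism
$P\to f(P)$ and its inverse belong to $\calf$.
\end{enumerate}
In particular $\calf$ contains all inclusions, so its morphisms may be
restricted to subgroups, and whether a map belongs to $\calf$ does not
depend on the choice of its target. For a group $G\geq S$, the maps
$c_g:P\to Q$ with $g\in G$, $P,Q\leq S$ and $P^g\leq Q$ form a fusion system
$\calf_S(G)$. The fusion system \emph{generated} by some injective
homomorphisms between subgroups of $S$ is the intersection of all fusion
systems on $S$ that contain them. Any fusion system is generated by its own
finitely many morphisms, so the following theorem applies to all of them.

\begin{theorem}[Leary--Stancu~\cite{ls}]\label{main}
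Let $S$ be a $p$-group with subgroups $P_1,\ldots,P_r$, let
$\phi_i:P_i\to S$ be injective homomorphisms, and let $\calf$ be the fusion
system that they generate. With $T$ the free group on $t_1,\ldots,t_r$, put
\[
G=(S*T)\big/\langle\!\langle\, t_i^{-1}ut_i\,\phi_i(u)^{-1}
 : 1\leq i\leq r,\ u\in P_i\,\rangle\!\rangle .
\]
Then:
\begin{enumerate}
\item[\rm(a)] the natural map $S\to G$ is injective;
\item[\rm(b)] each finite subgroup of $G$, and so each $p$-subgroup, has a
conjugate contained in $S$;
\item[\rm(c)] $\calf_S(G)=\calf$;
\item[\rm(d)] $G$ has a normal subgroup that is free and whose index divides
$|S|!$.
\end{enumerate}
\end{theorem}

To describe the factorization of $G$, choose for each $i$ a permutation
$\sigma_i$ of the set $S$ such that
\begin{equation}\label{sigma}
\sigma_i(su)=\sigma_i(s)\phi_i(u)\qquad(s\in S,\ u\in P_i).
\end{equation}
This is possible because $P_i$ and $\phi_i(P_i)$ have the same index in $S$:
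take representatives $s_j$ and $s'_j$ for their respective left cosets, and
put $\sigma_i(s_ju)=s'_j\phi_i(u)$.

Let $X$ be the disjoint union of the sets $S/P_1,\ldots,S/P_r$, and write
$x_{i,s}$ for the element $sP_i$ of the $i$th set. Let $W$ be the free group
on $X$, and define a homomorphism $\theta:W\to G$ by
\[
\theta(x_{i,s})=s\,t_i\,\sigma_i(s)^{-1}.
\]
(In a product formed in $G$, an element of $S$ stands for its image.) By
\eqref{sigma} and the relation $ut_i=t_i\phi_i(u)$, the right-hand side is
unchanged when $s$ is replaced by $su$ with $u\in P_i$, so $\theta$ is well
defined.

\begin{proposition}\label{factor}
The map $\mu:W\times S\to G$ given by $\mu(w,s)=\theta(w)s$ is a bijection.
\end{proposition}

Once this is proved, we may regard $W$ and $S$ as subgroups of $G$ and omit
$\theta$. Then $W$ is a free subgroup of index $|S|$ and of rank
$\sum_i|S:P_i|$.

\begin{remark}
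The prime $p$ plays no part in the proofs, which apply to any finite
group $S$.
\end{remark}

\section{Examples}

These two examples illustrate Proposition~\ref{factor}. They are not needed
for the proofs.

\begin{example}
If every $P_i$ is $S$, we may take $\sigma_i=\phi_i$. Then $x_{i,s}=t_i$ and
$W=T$, and the factorization is that of the semi-direct product
$G=S\rtimes T$. Already in this case $W$ need not be normal in $G$.
\end{example}

\begin{example}
Let $S=\{1,e,f,ef\}$ be a Klein four-group, let $r=1$, and let $\phi_1$ map
$\langle e\rangle$ onto $\langle f\rangle$. Take for $\sigma_1$ the
automorphism that exchanges $e$ and $f$. Then $W$ is free on $t=t_1$ and
$x=fte$, and
\[
et=tf,\qquad ex=xf,\qquad ft=xe,\qquad fx=te.
\]
Moving an element of $S$ across a word may thus change its letters, but not
their number. For instance $et^2=tft=txe$. Since $tx\neq t^2$ in $W$, it
follows that $t^{-2}et^2\notin S$.
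\end{example}

\section{Proofs}

\begin{proof}[Proof of Proposition~\ref{factor}]
Let each $s'\in S$ and each $t_i$ act on the right of the set $W\times S$ by
\[
(w,s)\cdot s'=(w,ss'),\qquad (w,s)\cdot t_i=(wx_{i,s},\sigma_i(s)).
\]
The second rule is a permutation because $\sigma_i$ is one. For $u\in P_i$,
both $ut_i$ and $t_i\phi_i(u)$ send $(w,s)$ to
$(wx_{i,s},\sigma_i(s)\phi_i(u))$, by \eqref{sigma}. So the rules define an
action of $G$. We show that $g\mapsto(1,1)\cdot g$ is inverse to $\mu$.

The equation $\mu((w,s)\cdot g)=\mu(w,s)g$ holds by definition for $g\in S$
and for $g=t_i$, and hence for all $g\in G$. Therefore
$\mu((1,1)\cdot g)=g$. In the other direction,
\[
(w,1)\cdot\theta(x_{i,s})=(w,s)\cdot t_i\,\sigma_i(s)^{-1}=(wx_{i,s},1).
\]
Since $X$ generates $W$, it follows that $(1,1)\cdot\theta(w)=(w,1)$ for all
$w\in W$. Therefore $(1,1)\cdot\mu(w,s)=(w,s)$.
\end{proof}

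\begin{remark}\label{waerden}
Permutations satisfying \eqref{sigma} are those used in~\cite{ls} to map $G$
to the symmetric group on $S$. Letting a group act on its intended normal
forms is van der Waerden's method~\cite{vdw}; compare also the wreath
product arguments of Ribes and Steinberg~\cite{rs}. When the method is
applied to the usual normal form for an HNN extension
\cite[Section~IV.2]{lyndonschupp}, the action of a stable letter has to be
defined and checked in cases, according to whether cancellation occurs.
Here one formula suffices, since all cancellation takes place inside $W$.
\end{remark}

From now on $W$ and $S$ are subgroups of $G$. Call the elements of
$A=X\cup X^{-1}$ \emph{letters}. If $g=ws$ with $w\in W$ and $s\in S$, the
\emph{word of $g$} is the reduced word for $w$, and $\ell(g)$ is its length.
One lemma is needed before the main proof.

\begin{lemma}\label{move}
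We have $SA=AS$, and $\ell(ug)\leq\ell(g)$ for all $u\in S$ and $g\in G$.
\end{lemma}

\begin{proof}
In the expression $x_{i,s}=st_i\sigma_i(s)^{-1}$, each of $s$ and
$\sigma_i(s)^{-1}$ runs through $S$. Hence $XS=\bigcup_iSt_iS=SX$, and
taking inverses gives $SX^{-1}=X^{-1}S$. So $SA=AS$. If $\ell(g)=n$, then
$ug\in SA^nS=A^nS$, and so $\ell(ug)\leq n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (a) is contained in Proposition~\ref{factor}.

\medskip
(b) Let $H$ be a finite subgroup of $G$. Choose a left coset $Y=gH$ for
which $m=\max_{y\in Y}\ell(y)$ is as small as possible. We claim that
$gHg^{-1}\leq S$. If not, $gHg^{-1}$ contains an element $k=ws$ with
$1\neq w\in W$ and $s\in S$. Note that $k^{-1}Y=Y$. The homomorphism
$G\to\mathbb Z$ that kills $S$ and sends each $t_i$ to $1$ takes every letter
to $\pm1$. It kills $k$, which has finite order, and so it kills $w$. Hence
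$\ell(w)\geq2$.

Let $a$ be the first letter of $w$, and let $y\in Y$. If the word of $y$
begins with $a$, then $\ell(a^{-1}y)=\ell(y)-1<m$. Otherwise nothing cancels
when the word of $y$ is multiplied on the left by $a^{-1}$ or by $w^{-1}$.
Since $\ell(w)\geq2$, this and Lemma~\ref{move} give
\[
\ell(a^{-1}y)<\ell(w^{-1}y)=\ell(sk^{-1}y)\leq\ell(k^{-1}y)\leq m.
\]
Thus every element of the coset $a^{-1}Y$ has length less than $m$, contrary
to the choice of $Y$.

\medskip
(c) The fusion system $\calf_S(G)$ contains each $\phi_i=c_{t_i}|_{P_i}$,
and so it contains $\calf$. For the reverse inclusion, suppose that $P$ and
$P^g$ are subgroups of $S$. We show by induction on $n=\ell(g)$ that
$c_g:P\to P^g$ is in $\calf$. For $n=0$ this is axiom~1.

For $n>0$, write $g=ah$, where $a$ is the first letter of the word of $g$
and $\ell(h)=n-1$. Let $u\in P$, and use Lemma~\ref{move} to write $ua=bu'$
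with $b\in A$ and $u'\in S$. Since $ug\in gS$, the element $ug=b(u'h)$ has
the same word as $g$, of length $n$. But $\ell(u'h)\leq n-1$, so $b$ does
not cancel against the word of $u'h$, and is the first letter of the word of
$ug$. Hence $b=a$ and $u^a=u'\in S$. Thus $P^a\leq S$, and by induction
$c_h:P^a\to P^g$ is in $\calf$.

It remains to show that $c_a:P\to P^a$ is in $\calf$. By axiom~2 we may
replace $(P,a)$ by $(P^a,a^{-1})$, and so assume that
$a=x_{i,s}=st_i\sigma_i(s)^{-1}$. For $u\in P$ we have
\[
x_{i,s}S=ux_{i,s}S=ust_iS=x_{i,us}S.
\]
By Proposition~\ref{factor}, $x_{i,s}$ and $x_{i,us}$ are the same element
of $X$, which means that $sP_i=usP_i$. Therefore $P^s\leq P_i$. On $P$, the
map $c_a$ is thus conjugation by $s$, followed by a restriction of $\phi_i$,
followed by conjugation by $\sigma_i(s)^{-1}$. All three maps are in
$\calf$.

\medskip
(d) By Proposition~\ref{factor}, $W$ has exactly $|S|$ right cosets in $G$.
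The kernel of the action of $G$ on these cosets is a normal subgroup whose
index divides $|S|!$. It is contained in $W$, and so it is free by the
Nielsen--Schreier theorem.
\end{proof}

\begin{remark}\label{tree}
Under the bijection between $W$ and $G/S$, the Cayley graph of $W$ with
respect to $X$ becomes the Bass--Serre tree used in~\cite{ls}. This explains
why no tree has to be constructed. The minimization in (b) is a version for
words of the familiar argument that a finite group acting on a tree fixes
the centre of an orbit (compare \cite[Section~I.4.3]{serre}). The induction
in (c) corresponds to Leary and Stancu's argument along a shortest path.
\end{remark}

\end{document}
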